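# Optimal Common Randomness Generation Beyond Topological Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$ players who hold independent coins, each shared by $k$ of them, and who want to agree on a random string by writing on a public blackboard. Each bit of the string costs at least $(n-k)/(n-1)$ bits of communication. Han et al. attained this rate when the hypergraph of coins is a cluster of topologically connected components, and asked for all hypergraphs that attain it. We show that for $k\ge3$ it is enough that any $k-1$ players in a component share a coin. Under the original hypothesis we reduce the blocklength to $n-1$, from $\binom{n-1}{k-1}$ for a single component. For $k=3$ we answer the question completely, and show that $n-3$ XORs yield $n-1$ common bits whenever the rate is attainable. For every fixed $k\ge4$, the worst-case blocklength needed to attain the rate is $2^{\Theta(n)}$, even with interactive nonlinear strategies.

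## I. Introduction

A random string known to all parties is a basic resource in information theory and cryptography [2], [3]. When randomness is initially shared only within small groups, the parties must communicate to obtain such a string, and the cost depends on how the groups overlap.

Take eight players, Alice and seven others numbered modulo 7. For each $j$, Alice shares a random bit $R_j$ with players $j,j+1,j+3$, and the other four players share another bit. Any three players then have exactly one coin in common. If Alice announces $R_j\oplus R_{j+1}\oplus R_{j+3}$ for $j=0,1,2,3$, everyone recovers $R_0,\dots,R_6$ (Appendix A). The ratio $4/7$ could not be improved even if every four players shared a coin.

We work in the model of Han, Tatwawadi, Kurri, Zhou, Prabhakaran and Weissman [1]. The players are the $n\ge2$ vertices of a connected hypergraph $G=(V,E)$ whose hyperedges have size at least two. Each hyperedge carries an independent fair coin seen by its members, and there is no other randomness. A strategy tosses each coin finitely many times and produces a blackboard transcript $M$, possibly interactively. All players then output the same $X$. The communication rate is $H(M)/H(X)$. In the simultaneous message passing (SMP) protocol, each message depends only on the writer's own coins.

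### A. Related works

Han et al. [1] expressed the best rate as a linear program. For $k$-uniform hypergraphs its value is at least $(n-k)/(n-1)$, and their main theorem attains this bound on clusters of topologically connected components. They also determined which 3-uniform *stars* attain it, and left the general classification open.

Chan [8] obtained a more general linear program for secret key agreement and showed that it is solvable in polynomial time. Results on omniscience [3]–[7] imply that its value is attained at some finite blocklength; we record this as Lemma 1. Mukherjee, Kashyap and Sankarasubramaniam [9] gave the type $\mathcal S$ test for a hypergraph with prescribed multiplicities, and verified it for complete hypergraphs and Steiner triple systems. These results decide individual instances, but do not say which structures admit suitable multiplicities. Mukherjee, Chatterjee and Sethi [10] recently gave explicit capacity-achieving key schemes for complete hypergraphs and for some 3-uniform families built from stars.

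Goodall and de Mier [11] proved that a 3-uniform hypergraph of odd order has a spanning hypertree if every pair lies in a hyperedge. Together with [1], this gives the optimal rate in Theorem 1 when $k=3$ and all components have odd order.

Several of our tools come from combinatorial optimization. The polyhedron in Section III is a variant of the partition relaxation for Steiner trees, whose chain structure is due to Chakrabarty, Könemann and Pritchard [12]. Lemma 4 is a relative of the bridge lemma of [13]. As noted in [12], hyperedges of size three lead to Vande Vate's fractional matroid matchings. Half-integrality, the description of extreme points by chains and odd cycles, and the duality behind Theorem 2 belong to that theory [14], [15]. We prove the version we need and turn it into a binary strategy. The linear systems in Section IV resemble those of Whiteley's scene analysis [16].

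## II. Main Results

By [1, Theorem 1], every strategy satisfies

$$H(M)\ge t(G)H(X),\tag{1}$$

where $t(G)$ is the minimum of $\sum_v r_v$ over $r,s\ge0$ such that $\sum_e s_e\ge1$ and

$$\sum_{v\in U}r_v\ge\sum_{e\subseteq U}s_e\qquad\text{for all }U\subsetneq V.\tag{2}$$

A $k$-uniform $G$ has $t(G)\ge(n-k)/(n-1)$ [1, Corollary 2], and we call it *optimal* if equality holds. A strategy is *exact of length* $m\ge1$ if $X$ is uniform on $\{0,1\}^m$ and $H(M)=t(G)m$. It is *linear* if its messages and output are $\mathbb F_2$-linear in the tosses.

**Definition 1.** Let $G$ be $k$-uniform.

1. $G$ is *covered* if every $(k-1)$-set of vertices lies in a hyperedge.
2. $G$ is *topologically connected* [1] if all $k$-sets can be obtained from $E$ by repeating the following step: add $f$ when there are already obtained sets $f_1,\dots,f_s$ such that each $(k-1)$-set lies in an even number of $f,f_1,\dots,f_s$.
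3. $G$ is a *cluster* with components $G[A_1],\dots,G[A_s]$ if the sets $A_i$ have size at least $k$ and form a connected cycle-free hypergraph on $V$. In this case $\sum_i(|A_i|-1)=n-1$ [1, Lemma 3].

The step in item 2 never covers a new $(k-1)$-set, so topologically connected hypergraphs are covered. The converse fails, because item 2 also imposes a homological condition, on which the proofs in [1] rely. Our eight-player example is covered with 14 hyperedges, whereas topological connectivity requires 35.

**Theorem 1.** *Let $3\le k\le n$, and let $G$ be a $k$-uniform cluster of covered components.*

1. *$G$ is optimal, and it has an exact linear SMP strategy.*
2. *If $k=3$, or if the components are topologically connected, there is such a strategy that outputs $n-1$ bits and writes $n-k$ bits. Given topologically connected components, it can be found in polynomial time.*
3. *If $G$ itself is topologically connected, the shortest exact linear strategy has length exactly $(n-1)/\gcd(n-1,k-1)$, and it can be taken to be SMP.*

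Part 1 weakens the hypothesis of [1, Theorem 2], and parts 2 and 3 strengthen its conclusion. The strategy of [1] has length $\binom{n-1}{k-1}$ on one component. On a cluster its length is $C(n-1)/(k-1)$, where $C$ is a common multiple of the numbers $\binom{|A_i|-2}{k-2}$.

**Remark 1.** Covering all $(k-2)$-sets does not suffice in part 1. Also, infinitely many covered hypergraphs contain no spanning cluster of topologically connected components. Appendix A proves both statements.

For $k=3$ we can describe all optimal hypergraphs. In a star, the relevant object is the graph left by deleting the centre [1, Theorem 5]. The next definition provides such a graph when there is no centre.

**Definition 2.** A *merge tree* is a rooted binary tree $T$ with leaf set $V$. Its set of $n-1$ internal nodes is denoted by $N_T$. For nonempty $S\subseteq V$, let $B_T(S)$ be the set of lowest common ancestors of pairs of distinct elements of $S$, so that $|B_T(S)|=|S|-1$. Let $G_T$ have vertex set $N_T$ and one edge $B_T(e)$ for each $e\in E$.

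If all hyperedges have size at most three, $G_T$ is a multigraph, possibly with loops. A *cover* of $G_T$ consists of a set $F$ of edges and a family of disjoint odd cycles of length at least three, which together meet every node. Its *cost* is $2|F|$ plus the total length of the cycles.

**Theorem 2.** *Let all hyperedges of $G$ have size two or three, and let $\mu(G)$ be the least cost of a cover of $G_T$ over all merge trees $T$. Then*

$$t(G)=1-\frac2{\mu(G)},\qquad \mu(G)=\max_{P,Q}\big(|P|+|Q|-2\big).$$

*The maximum is over pairs of partitions of $V$ such that, for every hyperedge, the numbers of blocks it meets in $P$ and in $Q$ sum to at most four. There is an exact SMP strategy of length $\mu(G)$ that writes $\mu(G)-2$ bits, each an XOR of at most three tosses.*

The cost of a cover is at least $n-1$. For 3-uniform $G$, equality holds exactly when the pieces of the cover are disjoint. This settles the question of [1] for $k=3$.

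**Corollary 1.** *For a 3-uniform $G$, the following are equivalent.*

1. *$G$ is optimal.*
2. *Some $G_T$ has a spanning subgraph made of disjoint edges and odd cycles.*
3. *Every pair $P,Q$ as in Theorem 2 satisfies $|P|+|Q|\le n+1$.*
4. *The players can generate $n-1$ uniform bits by simultaneously writing $n-3$ XORs of at most three tosses each.*

For larger $k$, optimality no longer guarantees a short strategy.

**Theorem 3.** *Every optimal $k$-uniform hypergraph has an exact linear SMP strategy of length at most $(n-1)(k-1)^{n-2}\lceil\log_2(n+1)\rceil$. For every $k\ge4$ there are optimal $k$-uniform hypergraphs, with $n$ arbitrarily large, on which every exact strategy has length at least $2^{n/(3k^2)}$.*

### A. Organization

Section III proves the first part of Theorem 1, and Section IV constructs short strategies for topologically connected components. Section V treats hyperedges of size at most three and discusses what remains open. The appendices contain examples and the deferred proofs.

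### B. Notations

For a function $x$ and a set $S$, write $x(S)=\sum_{i\in S}x_i$. For a partition $P$ of $V$ and a nonempty set $e\subseteq V$, let $\rho_P(e)$ be the number of blocks meeting $e$, minus one. A *chain* is a sequence of partitions $P_0=\{V\},P_1,\dots,P_\ell$, each strictly refining the previous one. A function on $N_T$ is *monotone* if it never decreases towards the root. A *fractional perfect matching* is a nonnegative weighting of the edges with total weight one at each vertex.

## III. Achievability: Covered Hypergraphs

### A. Partitions and merge trees

Define

$$\Pi(G)=\Big\{x\in\mathbb R_{\ge0}^E:\ \sum_e\rho_P(e)x_e\ge|P|-1\text{ for all partitions }P\Big\},\qquad \tau(G)=\min_{x\in\Pi(G)}x(E).$$

The all-ones vector is feasible because $G$ is connected. The first lemma follows from known results. All lemmas are proved in Appendix B.

**Lemma 1.** *We have $t(G)=1-1/\tau(G)$. If $x$ attains $\tau(G)$ and $qx$ is integral for a positive integer $q$, then there is an exact linear SMP strategy of length $q\,\tau(G)\lceil\log_2(n+1)\rceil$.*

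For $k$-uniform $G$ we therefore have $\tau(G)\ge(n-1)/(k-1)$, with equality exactly when $G$ is optimal. The next two lemmas reduce the constraints of $\Pi(G)$ to a chain, as in [12].

**Lemma 2.** *For every positive $\gamma\in\mathbb Q^E$ there are a chain $P_0,\dots,P_\ell$ and $y_1,\dots,y_\ell>0$ such that*

$$\sum_i y_i\rho_{P_i}(e)\le\gamma_e\quad(e\in E),\qquad \sum_i y_i(|P_i|-1)=\min_{x\in\Pi(G)}\gamma\cdot x.\tag{3}$$

Call $\gamma$ *generic* if it lies in no proper subspace of $\mathbb R^E$ spanned by unit vectors and vectors $\rho_P$. There are finitely many such subspaces, so generic rational vectors are dense.

**Lemma 3.** *In Lemma 2, let $\gamma$ be generic and sufficiently close to the all-ones vector, and let $x$ be a vertex of $\Pi(G)$ minimizing $\gamma\cdot x$. Then $x(E)=\tau(G)$, and the inequalities in (3) are tight on the support of $x$. The matrix*

$$\Delta_{i,e}=\rho_{P_i}(e)-\rho_{P_{i-1}}(e)\qquad(1\le i\le\ell,\ x_e>0)$$

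*has linearly independent columns, and $\sum_e\Delta_{i,e}x_e=|P_i|-|P_{i-1}|$ for each $i$.*

Deleting an ancestor-closed set of internal nodes from a merge tree leaves subtrees whose leaf sets form a partition $P$. Denote the deleted set by $N_P$. Then

$$|N_P|=|P|-1,\qquad |B_T(e)\cap N_P|=\rho_P(e).\tag{4}$$

All partitions in a chain arise in this way from a single tree, obtained by splitting one block in two at a time. Apply Lemma 2 with $\gamma\equiv1$ and set $w=\sum_i y_i\mathbf 1_{N_{P_i}}$. This gives a merge tree and a monotone $w\ge0$ with

$$w(N_T)=\tau(G),\qquad w(B_T(e))\le1\quad(e\in E).\tag{5}$$

**Lemma 4.** *A $k$-uniform $G$ is optimal if and only if, for every merge tree $T$ and every monotone $c:N_T\to\mathbb R$ with $c(N_T)=0$, some hyperedge satisfies $c(B_T(e))\ge0$.*

### B. Achievability scheme

In a covered hypergraph we may choose $k-1$ vertices of a hyperedge, but have no control over the last one. The key step is that this much freedom is enough.

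**Lemma 5.** *Let $2\le d<n$, let $T$ be a merge tree, and let $c$ be monotone with $c(N_T)=0$. There is a $d$-set $S\subset V$ such that $c(B_T(S\cup\{v\}))\ge0$ for every $v\notin S$.*

*Proof of Theorem 1, part 1.* A covered hypergraph with $k\ge3$ is connected. By Lemmas 4 and 5 with $d=k-1$, it is optimal. Hence each component has a point $x^{(i)}\in\Pi(G[A_i])$ of total weight $(|A_i|-1)/(k-1)$. Their sum $x$ has weight $(n-1)/(k-1)$. For every partition $P$,

$$\sum_e\rho_P(e)x_e\ge\sum_i\rho_P(A_i)\ge|P|-1,$$

where the last step holds because the $A_i$ form a connected hypergraph. So $G$ is optimal. Lemma 1, applied to a rational minimizer, gives the strategy. ∎

## IV. Achievability: Short Strategies

### A. Rigid lists

**Definition 3.** Let $(e_j,a_j)_{j=1}^m$ be a list of subsets $e_j\subseteq V$, with repetitions allowed, and labels $a_j\in\mathbb F_2^q$. A map $K:V\to\mathbb F_2^q$ is *consistent* if, for every $j$, the function $v\mapsto\langle a_j,K_v\rangle$ is constant on $e_j$. The list is *rigid* if every consistent map is constant.

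**Definition 4 (Strategy of a list of hyperedges).** Let $R_j$ be a fresh toss of the coin $e_j$. Player $v$ chooses a maximal independent subfamily of her labels $(a_j:v\in e_j)$. She expresses each of her remaining labels as a sum $a_j=\sum_{i\in I}a_i$ of chosen ones, and writes $R_j\oplus\bigoplus_{i\in I}R_i$. Redundant messages are removed in advance, by keeping a basis of all the resulting linear forms.

**Lemma 6.** *For a rigid list of hyperedges, this strategy writes $m-q$ independent bits, each an XOR of at most $q+1$ tosses. Every player recovers $X=(R_1,\dots,R_m)$.*

### B. Achievability scheme

We first build a rigid list in the complete hypergraph, and then move it into $G$ one entry at a time. The labels come from a known fact about codes for cyclic erasure bursts [17].

**Lemma 7.** *For $1\le q\le m$ there are vectors $a_j\in\mathbb F_2^q$, $j\in\mathbb Z_m$, such that any $q$ cyclically consecutive ones form a basis.*

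**Lemma 8.** *Let $G$ be topologically connected, and let $(e_j,a_j)_{j=1}^m$ be a rigid list of arbitrary $k$-sets with $m(k-1)=q(n-1)$. For each $j$, the set $e_j$ can be replaced by a hyperedge of $G$ so that the list, with the same labels, remains rigid.*

*Proof of Theorem 1, parts 2 and 3.* Suppose first that $G$ is topologically connected. Let $g$ divide both $n-1$ and $k-1$, and put $m=(n-1)/g$ and $q=(k-1)/g$. Fix a player $z$ and split the others into groups $W_j$, $j\in\mathbb Z_m$, of size $g$. Give the sets

$$e_j=\{z\}\cup W_j\cup\dots\cup W_{j+q-1}$$

the labels of Lemma 7. Each $v\ne z$ lies in $q$ consecutive sets, so consistency forces $K_v=K_z$. The list is therefore rigid.

Applying Lemma 8 to each entry turns it into a rigid list of hyperedges of $G$. This takes at most $m|E|$ rank computations on square binary matrices of order $m(k-1)$. Lemma 6 now gives $(n-1)/g$ common bits from $(n-k)/g$ written bits.

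Taking $g=\gcd(n-1,k-1)$ gives the length in part 3. No exact linear strategy is shorter, because its $H(M)$ is an integer and equals $(n-k)/(n-1)$ times its length.

For a cluster, take $g=1$ in each component and concatenate the lists. There are $n-1$ entries, with labels in $\mathbb F_2^{k-1}$. A consistent map is constant on each component and hence on $V$, so Lemma 6 gives part 2. The remaining case $k=3$ follows from part 1 and Corollary 1. ∎

## V. Generalization: Arbitrary Hyperedges of Size at Most Three

### A. Achievability scheme

Take a cover of $G_T$ of cost $m$. List each hyperedge of $F$ twice, with labels $(1,0)$ and $(0,1)$. List each hyperedge on a cycle once, using the three nonzero vectors of $\mathbb F_2^2$ so that adjacent edges receive different labels. The list has $m$ entries. Every node of $N_T$ lies in $B_T(e_j)$ for two entries whose labels form a basis.

This list is rigid. Suppose that a consistent map takes constant values $K'$ and $K''$ on the two subtrees below a node. The two hyperedges just mentioned meet both subtrees, so both labels annihilate $K'-K''$, and $K'=K''$. Induction from the leaves shows that the map is constant.

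By Lemma 6, the players obtain $m$ bits from $m-2$ XORs of at most three tosses. Then (1) and Lemma 1 give

$$2\tau(G)\le m.\tag{6}$$

Appendix C shows that some cover attains equality and completes the proof of Theorem 2.

### B. Further discussions on larger hyperedges

Condition 2 of Corollary 1 says that some $G_T$ has a fractional perfect matching. This condition makes sense for every $k$, but Appendix A gives an optimal 4-uniform hypergraph that violates it. Moreover, Theorem 3 and Lemma 1 show that for $k\ge4$ optimal weights can require exponentially large denominators.

For $k\ge4$, Lemma 4 is a necessary and sufficient condition, but it is a dual form of the linear program, and we do not claim a structural classification. We also do not know whether length $n-1$ suffices for all covered hypergraphs when $k\ge4$. Our general bound for them is that of Theorem 3.

## Appendix A. Simple Examples

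### A. Steiner quadruple systems

For the example in the introduction, let $\alpha\in\mathbb F_8$ satisfy $\alpha^3=\alpha+1$. Alice's messages vanish exactly on the vectors $(\psi(\alpha^j))_j$ with $\psi:\mathbb F_8\to\mathbb F_2$ linear. Player $v$ sees coordinates $v-3,v-1,v$. These determine $\psi$, since $1,\alpha^2,\alpha^3$ are independent. Hence she can decode.

More generally, for every $n\equiv2\pmod6$ with $n\ge8$ there is a 4-uniform hypergraph containing each triple exactly once [18]. It is optimal by Theorem 1. A topologically connected component on $a>4$ vertices would need $\binom{a-1}3$ hyperedges [1, Lemma 1], but at most $\binom a3/4<\binom{a-1}3$ are available. A spanning cluster of such components would thus consist of single hyperedges. This forces $3\mid n-1$, which is false.

### B. Covering the $(k-2)$-sets is not enough

For $n>k\ge3$, take all $k$-sets containing a fixed pair. This hypergraph is connected and covers every $(k-2)$-set. The partition into that pair and singletons gives $\tau\ge(n-2)/(k-2)>(n-1)/(k-1)$, so it is not optimal.

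### C. An optimal hypergraph with $k=3$

Let $E=\{123,145,246,356\}$. This is neither a star nor a cluster of covered components. Merge the players in the order $1,2,\dots,6$. Then $G_T$ is a disjoint union of an edge and a triangle. Players 1, 2 and 3 write, respectively,

$$R_{123}\oplus R_{145},\qquad R'_{123}\oplus R_{246},\qquad R_{123}\oplus R'_{123}\oplus R_{356},$$

and everyone learns all five tosses.

### D. Failure of the matching condition for $k=4$

Take four inner and six outer vertices. Match the six inner pairs bijectively to the edges of two disjoint triangles on the outer vertices, and let the six unions be the hyperedges.

For nonempty $U$, let $i(U)$ count its inner vertices and let $f(U)$ count the hyperedges meeting it. For $i(U)=0,1,2,3,4$ we have $f(U)\ge2,3,5,6,6$, respectively. Thus $f(U)\ge i(U)+2$, and

$$\sum_e\rho_P(e)=\sum_{U\in P}f(U)-6\ge2|P|-2.$$

So $x\equiv1/2$ lies in $\Pi(G)$, and $G$ is optimal.

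Suppose that $x$ is a fractional perfect matching of some $G_T$. Then $x(E)=3$. Considering the parent of each leaf shows that each player lies in hyperedges of total weight at least one. These weights sum to six over the outer players, so each equals one, and the triangles force $x\equiv1/2$.

Counting the internal nodes of a subtree with leaf set $U$ now gives $2(|U|-1)=2|U|+i(U)-f(U)$, that is, $f(U)=i(U)+2$. But a minimal subtree with at least two inner vertices has $i(U)=2$ and $f(U)\ge5$, a contradiction.

## Appendix B. Proofs of Main Lemmas

### A. Proof of Lemma 1

We use two published results, for a nonnegative integer vector $s$.

First, the minimum of $r(V)$ subject to (2) is

$$s(E)-\min_{|P|\ge2}\frac{\sum_e\rho_P(e)s_e}{|P|-1},\tag{7}$$

and the minimum over integer vectors $r$ is the ceiling of (7) [4], [5, Section III].

Second, let each hyperedge $e$ carry $s_e$ independent uniform symbols from a field with more than $n$ elements, and let an integer vector $r$ satisfy (2). Then all players can recover all symbols after each $v$ sends $r_v$ linear combinations of her own symbols. These combinations can be computed deterministically [7, Theorem 1 and Section IV].

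By scaling, (7) also holds for rational $s$. Minimizing over $s(E)=1$ gives

$$1-t(G)=\max_{s\ge0,\ s(E)=1}\ \min_{|P|\ge2}\frac{\sum_e\rho_P(e)s_e}{|P|-1}=\frac1{\tau(G)}.$$

For $s=qx$, the first result provides an integer $r$ with $r(V)\le s(E)-q$. Apply the second over the field of order $2^{\lceil\log_2(n+1)\rceil}$. The rate is at most $1-1/\tau(G)$, and (1) forces equality. ∎

### B. Proof of Lemma 2

Take a rational optimal dual solution $(y_P)$ with common denominator $D$. Form a multiset $\mathcal F$ with $Dy_P$ copies of each block of each $P$. Every vertex lies in exactly $h=D\sum_Py_P$ members. Dual feasibility says that at most $h+D\gamma_e$ members meet $e$, and the dual value is $(|\mathcal F|-h)/D$.

If two members intersect and neither contains the other, replace them by their intersection and union. This preserves $|\mathcal F|$ and the number of members containing each vertex, and does not increase the number meeting any hyperedge. It increases $\sum_{C\in\mathcal F}|C|^2$, so the process ends with any two members nested or disjoint.

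Now remove one copy of each maximal member, and repeat until nothing is left. This produces $h$ partitions, each refining the previous one. Give each weight $1/D$, combine repetitions, and discard the weight on $\{V\}$. The result satisfies (3). ∎

### C. Proof of Lemma 3

The polyhedron $\Pi(G)$ has finitely many vertices, so $x(E)=\tau(G)$ when $\gamma$ is close enough to the all-ones vector. By complementary slackness, the constraint of every $P_i$ is tight at $x$, and (3) is tight whenever $x_e>0$. Subtracting consecutive constraints gives the stated equations.

Moreover, $\gamma$ is a linear combination of the vectors $\rho_{P_i}$ and the unit vectors outside the support of $x$. By genericity these vectors span $\mathbb R^E$. Restricting to the support shows that $\Delta$ has full column rank. ∎

### D. Proof of Lemma 4

If $G$ is not optimal, take $w$ from (5) and set $c=w-\tau(G)/(n-1)$. Then $c$ is monotone with sum zero, and for every hyperedge

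$$c(B_T(e))\le1-\frac{(k-1)\tau(G)}{n-1}<0.$$

Conversely, let $x\in\Pi(G)$ have $x(E)=(n-1)/(k-1)$, and consider the inequality

$$\sum_ex_e\,c(B_T(e))\ge c(N_T).$$

It holds with equality for constant $c$. By (4), it holds for indicators of ancestor-closed sets. Every monotone $c$ is a constant plus a nonnegative combination of such indicators, so the inequality holds for it as well. If $c(N_T)=0$, some $c(B_T(e))$ is therefore nonnegative. ∎

### E. Proof of Lemma 5

Write $B=B_T$. The set $N^+$ of nodes with $c\ge0$ is ancestor-closed. Deleting it leaves subtrees $T_0,\dots,T_j$, where $j=|N^+|$. Let $-\nu_i\le0$ be the sum of $c$ over the internal nodes of $T_i$, and number the subtrees so that $0\le\nu_0\le\dots\le\nu_j$. Choose a leaf $u_i$ of each $T_i$. Then

$$B(\{u_0,\dots,u_j\})=N^+,\qquad c(N^+)=\sum_{i=0}^j\nu_i.\tag{8}$$

If $j<d$, let $S$ be any $d$-set containing all the $u_i$. Then $B(S\cup\{v\})$ omits only negative nodes, so its weight is at least $c(N_T)=0$.

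Assume now that $j\ge d$. We claim that it suffices to find an index $i$ and a $d$-set $S$ with

$$S\subseteq\{u_0,\dots,u_i\},\qquad c(B(S))\ge\nu_i.\tag{9}$$

Indeed, adding $v$ to $S$ adds one node $\beta$ to $B(S)$. If $c(\beta)<0$, then $\beta$ lies in some $T_l$ containing two elements of $S\cup\{v\}$. One of them belongs to $S$, so $l\le i$. Hence $c(\beta)\ge-\nu_l\ge-\nu_i$, which proves the claim.

For $1\le i\le j$, let $\beta_i$ be the node added to $B(\{u_0,\dots,u_{i-1}\})$ when $u_i$ is inserted. These nodes enumerate $N^+$, so (8) gives

$$\sum_{i=1}^j\big(c(\beta_i)-\nu_i\big)=\nu_0\ge0.$$

If the first $d-1$ terms have nonnegative sum, take $S=\{u_0,\dots,u_{d-1}\}$. Since $d\ge2$,

$$c(B(S))\ge\nu_1+\dots+\nu_{d-1}\ge\nu_{d-1},$$

and (9) holds with $i=d-1$.

Otherwise, $c(\beta_i)>\nu_i$ for some $i\ge d$. The node $\beta_i$ is the lowest common ancestor of $u_i$ and some $u_l$ with $l<i$. Take any $d$-set $S\subseteq\{u_0,\dots,u_i\}$ containing these two leaves. Then $\beta_i\in B(S)\subseteq N^+$, so $c(B(S))\ge c(\beta_i)$, and (9) holds again. ∎

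### F. Proof of Lemma 6

The labels at each player $v$ span $\mathbb F_2^q$. Otherwise, assigning to $v$ a nonzero vector orthogonal to them, and zero to all other players, would give a nonconstant consistent map.

Before redundant messages are removed, the messages of $v$ vanish exactly when some $K_v$ satisfies $R_j=\langle a_j,K_v\rangle$ for all $j$ with $v\in e_j$. If this holds for every $v$, then $K$ is consistent and hence constant. The kernel of the map from tosses to messages is therefore

$$\big\{(\langle a_j,b\rangle)_{j=1}^m:\ b\in\mathbb F_2^q\big\}.$$

It has dimension $q$, so the map has rank $m-q$. Since the labels at each player span, no nonzero kernel vector vanishes on all her tosses. Thus every player can decode. ∎

### G. Proof of Lemma 7

Use induction on $m$. For $q=m$, take a basis. For $2q\le m$, take a sequence for $(m-q,q)$ and append its first $q$ terms. Every cyclic window of the new sequence is, up to order, a window of the old one.

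For $q<m<2q$, the preceding case gives a sequence for $(m,m-q)$. View it as the columns of a generator matrix, and take the columns of a generator matrix of the dual code. These work because the complement of an information set is an information set of the dual. ∎

### H. Proof of Lemma 8

Normalize $K_z=0$ at one player $z$. Consistency is then a system of $m(k-1)$ linear equations in $q(n-1)$ unknowns. It is square, and nonsingular by rigidity. After the $k-1$ equations of entry $j$ are deleted, the solution space has a basis $K^1,\dots,K^{k-1}$. Put

$$p_v=\big(\langle a_j,K_v^1\rangle,\dots,\langle a_j,K_v^{k-1}\rangle\big).$$

Replacing $e_j$ by a $k$-set $e$ gives a rigid list exactly when no nonzero linear functional is constant on $\{p_v:v\in e\}$. Equivalently, $D(e)\ne0$, where, over $\mathbb F_2$,

$$D(e)=\det\big[(1,p_v)\big]_{v\in e}=\sum_{S\subset e,\ |S|=k-1}\det[p_v]_{v\in S}.$$

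The second expression is the expansion along the column of ones. It shows that $D(f)=\sum_iD(f_i)$ whenever $f$ is obtained from $f_1,\dots,f_s$ as in Definition 1. If $D$ vanished on $E$, it would thus vanish on all $k$-sets, contradicting $D(e_j)\ne0$. ∎

## Appendix C. Proof of Theorem 2

### A. A cover of cost at most $2\tau(G)$

We use induction on $n$, starting from a single vertex with $\tau=0$ and the empty cover.

We may add to $E$ every pair contained in a hyperedge. This does not increase $\tau$. An added pair can occur in a cover only in $F$, where it can be replaced by a triple containing it. Choose $\gamma$ as in Lemma 3 with every pair strictly cheaper than every triple, and take the resulting $x$, chain and matrix $\Delta$.

*Case 1: $x_f\ge1$ for some $f$.* Contract $f$ to one vertex, discard hyperedges that become singletons, and identify duplicates, adding their weights. Call the result $G'$. Partitions for $G'$ correspond to partitions for $G$ that keep $f$ in one block. Hence the remaining weights lie in $\Pi(G')$, and $\tau(G')\le\tau(G)-1$.

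Take a tree $T'$ and a cover for $G'$ by induction. Expand the contracted leaf into any merge tree on $f$ to obtain $T$. If $e$ has image $e'$, then $B_T(e)\supseteq B_{T'}(e')$, with equality when $|e'|=3$. So the cover lifts, and its cycles remain cycles. Adding $f$ to $F$ covers the new nodes at an extra cost of two.

*Case 2: $x_e<1$ for all $e$.* No hyperedge $e$ in the support has two vertices in one block of $P_\ell$. For a pair, tightness in (3) would give $\gamma_e=0$. For a triple, deleting one of those two vertices would leave a pair $e'$ with the same values of all $\rho_{P_i}$, giving $\gamma_e\le\gamma_{e'}$. Consequently

$$|P_\ell|-1=\sum_e(|e|-1)x_e\ge n-1,$$

so $P_\ell$ consists of singletons.

The entries of $\Delta$ are nonnegative integers, and each column sums to at most two. Each row sums to at least two, because $\sum_e\Delta_{i,e}x_e\ge1$ and all $x_e<1$. Since the columns are independent, there are no more columns than rows. All row and column sums therefore equal two.

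It follows that $|P_i|-|P_{i-1}|=\sum_e\Delta_{i,e}x_e<2$, so each step of the chain splits one block in two. The chain is thus a merge tree $T$, and $\Delta$ is the incidence matrix of a spanning loopless 2-regular subgraph of $G_T$. An even cycle, including a pair of parallel edges, would give dependent columns. The subgraph is therefore a cover by odd cycles. Its cost is $n-1$, which equals $2x(E)=2\tau(G)$ by summing the rows.

Together with (6), this proves $\mu(G)=2\tau(G)$. Lemma 1 gives the formula for $t(G)$, and Section V-A gives the strategy.

### B. The maximum formula

The condition on $P,Q$ is that $\rho_P(e)+\rho_Q(e)\le2$ for every $e$. Adding their two constraints in $\Pi(G)$ gives $|P|+|Q|-2\le2\tau(G)$.

Conversely, take $T,w$ from (5). By connectivity the root lies in some $B_T(e)$, so $0\le w\le1$. Draw $\theta$ uniformly from $(0,1/2)$ and define $P,Q$ by

$$N_P=\{w>\theta\},\qquad N_Q=\{w>1-\theta\}.$$

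If one node of $B_T(e)$ lies in $N_Q$, the other node, if any, lies outside $N_P$. By (4), the pair $P,Q$ satisfies the condition. Each node $\beta$ contributes $2w(\beta)$ to the expectation of $|N_P|+|N_Q|$. Hence some $\theta$ gives $|P|+|Q|-2\ge2\tau(G)$. ∎

## Appendix D. Proof of Theorem 3

### A. The upper bound

Take $x$ and $\Delta$ from Lemma 3, and select rows of $\Delta$ that form a nonsingular square matrix. It has at most $n-1$ columns, each of $\ell_1$-norm at most $k-1$. By Hadamard's inequality, the absolute value $q$ of its determinant is at most $(k-1)^{n-1}$. By Cramer's rule, $qx$ is integral. Now apply Lemma 1 with $\tau(G)=(n-1)/(k-1)$.

### B. The construction

Put $d=k-1\ge3$ and fix $h\ge1$. Let $L_0$ have vertices $u_i,u_i',v_i$ for $1\le i\le h$, and edges

$$f_i=\{u_i,v_i\},\qquad f_i'=\{u_i',v_i\},\qquad g_i=\{u_i,u_i',v_{i+1}\},$$

with $v_{h+1}$ omitted from $g_h$. In a fractional perfect matching, the equations at $u_i,u_i'$ give $x_{f_i}=x_{f_i'}=1-x_{g_i}$. The equations at the $v_i$ then give $2x_{f_1}=1$ and $2x_{f_{i+1}}=x_{f_i}$. So there is exactly one such matching, and it has $x_{f_i}=2^{-i}$.

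Take $d$ disjoint copies of $L_0$. For each edge $f$ of $L_0$, do the following $d-|f|$ times: create $d$ new vertices, put one into each copy of $f$, and make these $d$ vertices a new edge.

The result $L$ is $d$-uniform, with distinct edges and $d((3d-4)h+1)$ vertices. It also has a unique fractional perfect matching $x^*$, because the old vertices force the old weights, and each new edge must then have weight $1-x_f$.

Add a new player $z$ to every edge of $L$ to obtain $G$. Then $k<n\le3k^2h$. In any partition $P$, the number $\rho_P(e)$ counts the blocks that meet $e$ and avoid $z$. Each block avoiding $z$ meets hyperedges of total $x^*$-weight at least one. Thus $x^*\in\Pi(G)$. Since $x^*(E)=(n-1)/d$, the hypergraph $G$ is optimal.

### C. The lower bound

Consider any exact strategy of length $m$ on $G$. Let $R_e$ denote all tosses of coin $e$. For $v\ne z$, put $Z_v=(R_e)_{e\ni v}$ and $\bar Z_v=(R_e)_{e\not\ni v}$.

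All players know $(X,M)$. Applying (1) to this output, and using $t(G)>0$, gives $H(X,M)\le H(X)$. Hence $M=\varphi(X)$ for some function $\varphi$.

Fix any ordering of $E$. Since player $v$ can decode and the coins are independent,

$$H(M)\ge H(M\mid Z_v)\ge H(X)-I(X;Z_v)\ge H(X)-\sum_{e\ni v}I(X;R_e\mid R_{<e}).\tag{10}$$

By the chain rule, the last expression averages over $v\ne z$ to $(1-d/(n-1))H(X)=H(M)$. So (10) holds with equality throughout, for every $v\ne z$ and every ordering.

In particular, $M$ is independent of $Z_v$. Ordering the hyperedges through $v$ last gives $I(X;Z_v)=I(X;Z_v\mid\bar Z_v)$. As $Z_v$ and $\bar Z_v$ are independent, this means $I(Z_v;\bar Z_v\mid X)=0$.

Since $H(M)<H(X)$, there is an output $\xi$ with $\kappa=|\varphi^{-1}(\varphi(\xi))|\ge2$. By the conditional independence just proved, the event $\{X=\xi\}$ is a product set across each split $(Z_v,\bar Z_v)$. It is therefore a product across the common refinement of these splits. Any two hyperedges are separated by some split, so

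$$\{X=\xi\}=\{R_e\in\Omega_e\text{ for all }e\}$$

for some sets $\Omega_e$. Put $\lambda_e=-\log_2\mathbb P(R_e\in\Omega_e)\ge0$, so that $\lambda(E)=m$.

Fix $v\ne z$ and $\zeta\in\prod_{e\ni v}\Omega_e$. Given $Z_v=\zeta$, the events $\{M=\varphi(\xi)\}$ and $\{X=\xi\}$ coincide, because $v$ decodes correctly. Since $M$ is independent of $Z_v$,

$$\kappa2^{-m}=\mathbb P(M=\varphi(\xi))=\mathbb P(X=\xi\mid Z_v=\zeta)=2^{-m+\sum_{e\ni v}\lambda_e}.$$

Thus $\lambda/\log_2\kappa$ is a fractional perfect matching of $L$, and it must equal $x^*$. For a hyperedge $e$ of weight $2^{-h}$, this gives

$$\kappa=\mathbb P(R_e\in\Omega_e)^{-2^h}.$$

The probability is rational, so the integer $\kappa\ge2$ is the $2^h$-th power of an integer. Therefore $2^m\ge\kappa\ge2^{2^h}$, and $m\ge2^h\ge2^{n/(3k^2)}$. ∎
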